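\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\bQ}{\mathbf{Quot}}
\newcommand{\bG}{\mathbf{Gr}}
\newcommand{\Dq}{D_{\mathrm{qc}}}
\newcommand{\RG}{R\Gamma}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
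\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\rR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\zZ}{\mathcal{Z}}

\title[The Quot formula over an arbitrary base]{Derived categories of Quot schemes on curves over an arbitrary base and on orbifold curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Toda's Quot formula of relative dimension one over an arbitrary base, including positive and mixed characteristic. It holds for any smooth separated family of curves over an algebraic stack and any two-term complex of vector bundles, and it commutes with base change over the symmetric product. We then decompose the derived categories of Quot schemes of points of vector bundles on orbifold curves. The summands come from products of symmetric powers, and their multiplicities are the coefficients of generalized Eulerian polynomials. Finally we show that the formula fails for singular planar curves and for smooth varieties of higher dimension. The main step is a categorical wall-crossing formula over $\Z$, proved by estimating weights at torus fixed points.
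\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quot schemes over curves and orbifold curves}
Kapranov's decomposition of the derived category of a Grassmannian~\cite{Kap} has versions in every characteristic~\cite{BLV} and over $\Z$~\cite{Ef}. Toda~\cite{To} found its counterpart on a curve. For a rank $r$ vector bundle $L$ on a smooth projective complex curve $C$, he proved that
\begin{align}\label{intro:toda}
D^b(\Quot(L,d))=\left\langle D^b(C^{(d_1)}\times\cdots\times C^{(d_r)}) : d_1+\cdots+d_r=d\right\rangle .
\end{align}
Here $\Quot(L,d)$ parametrizes quotients of length $d$, and $C^{(k)}$ is the $k$-th symmetric product. Marian--Negu\c{t}~\cite{MN} gave a second construction, also over $\mathbb{C}$, using a categorical action of a shifted quantum loop group.

Our first result extends \eqref{intro:toda} to every field and to curves with orbifold points. Mark finitely many rational points $\sigma\in C$, each with an order $n=n_\sigma\ge1$. The orders may be divisible by the characteristic. Vector bundles on the associated root stack correspond to \emph{parabolic bundles}~\cite{BV}. A parabolic bundle is a vector bundle $L$ on $C$ with a chain
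\begin{align}\label{chain}
L(-\sigma)=L_0\subset L_1\subset\cdots\subset L_n=L
\end{align}
at each marked point. Its \emph{type} at $\sigma$ is $m_\sigma=(m_1,\ldots,m_n)$, where $m_i$ is the rank of $L_i/L_{i-1}$ on $\sigma$. Let $\Quot(L,d,m')$ parametrize the parabolic bundles $L'$ of types $m'_\sigma$ such that $L'\subset L$ has colength $d$ and $L_i'\subset L_i$ at each marked point. Put
\begin{align}\label{euler}
\begin{split}
\ell_i&=t(y_1+\cdots+y_{i-1})+y_i+\cdots+y_n,\\
A_{m,m'}(t)&=\text{the coefficient of } y_1^{m_1'}\cdots y_n^{m_n'} \text{ in } \ell_1^{m_1}\cdots\ell_n^{m_n}.
\end{split}
\end{align}
For $m=m'=(1,\ldots,1)$ this is the Eulerian polynomial.

\begin{thm}\label{thm:orb}
Let $C$ be a smooth projective marked curve over any field, and let $L$ be a parabolic bundle of rank $r$ and types $m_\sigma$. Write $\prod_\sigma A_{m_\sigma,m'_\sigma}(t)=\sum_e\mu(e)t^e$. Then $D^b(\Quot(L,d,m'))$ has a semiorthogonal decomposition consisting of
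\[
\mu(d-d_1-\cdots-d_r)\ \text{ copies of }\ D^b(C^{(d_1)}\times\cdots\times C^{(d_r)})
\]
for each $(d_1,\ldots,d_r)\in\Z_{\ge0}^r$.
\end{thm}

Without marked points this is \eqref{intro:toda} in arbitrary characteristic. For weighted projective lines it gives full exceptional collections. The version for families is Theorem~\ref{thm:orbrel}.

\subsection{Quot formula of relative dimension one}
Let $S$ be an algebraic stack over $\Z$. Let $C\to S$ be representable, smooth, separated and of relative dimension one. We write $C^{(d)}$ for its relative Hilbert scheme of $d$ points. Take any morphism
\[
\phi\colon E^{-1}\to E^0
\]
of vector bundles on $C$, of ranks $b$ and $a$ respectively, with $r=a-b\ge0$. Let $\phi^\vee\colon E_0\to E_1$ be its dual, and let $\eE$ and $\hH$ be the cones of $\phi$ and $\phi^\vee$.

Following~\cite{To}, we define $\bQ(\eE,d)$ as the derived zero locus of $u\circ\phi$ in the relative Quot scheme of length $d$ quotients $u\colon E^0\twoheadrightarrow P$. We define $\bQ(\hH,d)$ in the same way from $\phi^\vee$. Both map to $C^{(d)}$. For $d_\bullet\in\Z_{\ge0}^r$ with sum $|d_\bullet|\le d$, set
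\[
\mathbf{Y}(d_\bullet)=C^{(d_1)}\times_S\cdots\times_S C^{(d_r)}\times_S\bQ(\hH,d-|d_\bullet|).
\]
It maps to $C^{(d)}$ by addition of divisors. Our main theorem is the following.

\begin{thm}\label{thm:main}
For every algebraic stack $T$ over $C^{(d)}$, there is a $T$-linear semiorthogonal decomposition
\[
\Perf(\bQ(\eE,d)_T)=\left\langle \Perf(\mathbf{Y}(d_\bullet)_T) : d_\bullet\in\Z_{\ge0}^r,\ |d_\bullet|\le d\right\rangle,
\]
in decreasing lexicographic order of $d_\bullet$. It commutes with base change in $T$. There are decompositions of the same form for $\Dq$ and, when $T$ is locally noetherian, for $D^b$.
\end{thm}

Toda's theorem~\cite[Theorem~1.2]{To} is the statement for $D^b$ and $T=C^{(d)}$, when $S$ is a smooth quasi-projective complex scheme, $C\to S$ is projective and $\phi$ is injective. Allowing stacks and non-proper curves also gives a formula for logarithmic Quot schemes of nodal curves (Example~\ref{ex:log}).

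The formula of relative dimension zero was conjectured by Jiang~\cite{Ji1}. It was proved for smooth complex bases by Toda~\cite{To0}, and for all bases over $\mathbb{Q}$ by Jiang~\cite{Ji2}. See~\cite{JZ} for a recent approach through flag correspondences. We need this formula over $\Z$ for Theorem~\ref{thm:orb}, so we include a proof (Theorem~\ref{thm:zero}).

For a general scheme $X$, one may ask whether \eqref{intro:toda} holds with Hilbert schemes of points in place of symmetric products. There is an obstruction already for $r=d=2$.

\begin{thm}\label{thm:no}
Let $X$ be a projective scheme over an algebraically closed field $K$, with a tangent space of dimension at least two. Then $\Perf(\Quot(\oO_X^{\oplus2},2))$ has no $K$-linear semiorthogonal decomposition into categories of perfect complexes on projective local complete intersections.

In particular, if $X$ is a smooth variety of dimension at least two, or a reduced singular locally planar curve, it has no decomposition into copies of $\Perf(\Hilb^2X)$ and $\Perf(X\times X)$.
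\end{thm}

Theorem~\ref{thm:no} concerns the classical Quot scheme, which is what the definition above gives for a vector bundle. It does not address other derived structures. We also note that the presentation $\phi$ is part of the data in Theorem~\ref{thm:main}, and that on orbifold curves we treat only vector bundles.

\subsection{Categorical wall-crossing over the integers}
The outline of the proof of Theorem~\ref{thm:main} is due to Toda~\cite{To}. One compares window subcategories for the framed one loop quiver by categorified Hall products, and then applies Koszul duality. His argument uses the Borel--Weil--Bott theorem, the magic window theorem and good moduli spaces for quotients by $\GL(d)$. These tools require characteristic zero.

We define windows by the weights of fibers at semisimple sheaves. Over such a sheaf, the fiber of a Hall correspondence is governed by a semisimple vector field on a flag variety, whose Koszul homology consists of sheaves of differential forms. One estimate for the weights of cohomology (Lemma~\ref{lem:BB}) then proves both the window theorem and the decomposition of windows. The argument is global on the base and uses only representations of tori.

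The weight method comes from Teleman~\cite{Te} and Halpern-Leistner~\cite{HL}. Towers of projective bundles formed by nested Quot schemes, which we use for generation, are central in~\cite{MN}. For Theorem~\ref{thm:orb}, we remove the steps of \eqref{chain} one at a time, using the formula of relative dimension zero.

\subsection{Notation and convention}
We write $\Perf$, $\Dq$ and $D^b$ for the stable $\infty$-categories of perfect, quasi-coherent and bounded coherent complexes. Functors between them are derived, and so are base changes of derived stacks. In $\langle\cC_1,\ldots,\cC_n\rangle$ we have $\Hom(\cC_j,\cC_i)=0$ for $j>i$. The weights of a complex of torus representations are the weights of its cohomology. We identify a vector bundle with its total space.

We use two standard facts~\cite{Ne}. Compact generators of a category generate its compact objects as a thick subcategory. The compact objects of a quotient by a compactly generated subcategory, generated by objects compact in the ambient category, form the idempotent completion of the quotient of compact objects.

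\section{Preliminary}

\subsection{Attracting loci}
Let $N\rtimes L$ be a semidirect product of smooth affine group schemes over a ring $R$, and let $\lambda\colon\Gm\to L$ be central. Let $Y\to Z$ be an equivariant affine morphism of quasi-compact separated $R$-schemes, where $N$ and $\lambda$ act trivially on $Z$. Assume that $\oO_Y$ and $\oO(N)$ have $\lambda$-weights $\le0$, with weight zero parts $\oO_Z$ and $R$.

We then call $\sS=[Y/(N\rtimes L)]$ a \emph{$\lambda$-attracting stack} with \emph{center} $\zZ=[Z/L]$. The projection $\sS\to\zZ$ has a canonical section. Complexes on $\zZ$ split by $\lambda$-weight, and only the weight zero part has cohomology.

\begin{lem}[cf.~\cite{Te,HL}]\label{lem:att}
\textup{(i)} Let $F\in\Perf(\sS)$, and suppose that $F|_\zZ$ has weights $\le0$. Then $\RG(\sS,F)\to\RG(\zZ,F|_\zZ)$ is an isomorphism.

\textup{(ii)} Let $\sS\subset\xX$ be a regular closed immersion into a quasi-compact stack with affine diagonal. Suppose that the normal bundle $\nN$ has negative weights on $\zZ$, with sum $-\eta$. If $F\in\Perf(\xX)$ has weights $<\eta$ on $\zZ$, then $\RG(\xX,F)\to\RG(\xX\setminus\sS,F)$ is an isomorphism.
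\end{lem}
\begin{proof}
(i) The weights of a graded perfect $\oO_Y$-module $M$ are bounded above. Its top weight part maps isomorphically to the corresponding part of $M|_Z$. So if $M|_Z$ has weights $\le0$, then so has $M$, and their weight zero parts agree. The same holds for $N^n\times Y\to Z$.

By descent along $[Y/L]\to\sS$, the complex $\RG(\sS,F)$ is the totalization of $\RG([N^\bullet\times Y/L],F)$. Restriction to $\zZ$ identifies this cosimplicial object with the constant one $\RG(\zZ,F|_\zZ)$.

(ii) The local cohomology of $\oO_\xX$ along $\sS$ lies in one degree. It has an exhaustive increasing filtration with quotients $\det\nN\otimes(\Sym^n\nN^\vee)^\vee$, $n\ge0$. After tensoring with $F$, these have negative weights on $\zZ$, so they have no cohomology by (i). Cohomology commutes with filtered colimits of uniformly bounded complexes. Hence $\RG_\sS(\xX,F)=0$.
\end{proof}

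\subsection{Weights of cohomology}
Let $Z$ be a smooth projective scheme over an algebraically closed field, with an action $\lambda$ of $\Gm$. For a fixed point $z$, let $\eta_z^+$ be the sum of the positive weights of $\Omega_Z|_z$, and $\eta_z^-$ the sum of the negative ones. Note that
\begin{align}\label{forms}
\text{the weights of }\Omega^i_Z|_z\text{ lie in }[\eta_z^-,\eta_z^+].
\end{align}

\begin{lem}\label{lem:BB}
Let $F$ be an equivariant perfect complex on $Z$.

\textup{(i)} If $F|_z$ has weights in $[\alpha+\eta_z^-,\beta+\eta_z^+]$ for every fixed point $z$, then $\RG(Z,F)$ has weights in $[\alpha,\beta]$.

\textup{(ii)} Let $z_0$ be a fixed point at which $\Omega_Z$ has only positive weights and $F$ has weights $\ge0$. Suppose that $F|_z$ has weights $>\eta_z^-$ at all other fixed points. Then $\RG(Z,F)\to F|_{z_0}$ is an isomorphism in weight zero.
\end{lem}
\begin{proof}
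By~\cite{BB}, $[Z/\Gm]$ is the union of smooth $\lambda^{-1}$-attracting strata whose centers are the fixed components. They can be ordered so that each is closed in the complement of the earlier ones. The conormal space of a stratum at a fixed point $z$ is the negative part of $\Omega_Z|_z$. By Lemma~\ref{lem:att}~(ii), removing a stratum does not change the weight zero part of the cohomology, provided that $F$ has weights $>\eta_z^-$ on its center.

For (i), twist $F$ by a character and remove all strata. This excludes every weight $<\alpha$. The inverse action excludes every weight $>\beta$. For (ii), the stratum of $z_0$ is open. Remove the others and apply Lemma~\ref{lem:att}~(i).
\end{proof}

\begin{lem}\label{lem:field}
Let $x$ be a diagonal matrix over an algebraically closed field, viewed as a vector field on a partial flag variety. Its zero scheme $Z$ is smooth. The homology sheaves of its Koszul complex are $\Omega_Z^i$, equivariantly for the diagonal torus.
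\end{lem}
\begin{proof}
A family of $x$-stable flags splits along the eigenspaces of $x$. So $Z$ is a disjoint union of products of flag varieties. For a section with smooth zero scheme, the Koszul homology is the exterior algebra on the dual of the cokernel of the derivative. Here the derivative is the semisimple operator $\mathrm{ad}(x)$ on the tangent bundle. Its cokernel is canonically isomorphic to its kernel, which is the tangent bundle of $Z$.
\end{proof}

\subsection{The category of factorizations}
Let $T$ be an affine scheme and put $\Theta=[\A^1_T/\Gm]$. Let $\Lambda\in\Perf(\Theta)$ be the algebra of functions on the origin. For a $\Perf(\Theta)$-linear category $\cC$, let $\MF(\cC)$ be the idempotent completion of
\[
\Mod_\Lambda(\cC)/\langle\Lambda\otimes F:F\in\cC\rangle .
\]
This is a version of the description of matrix factorizations as a singularity category, cf.~\cite{Pr}.

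\begin{lem}\label{lem:MF}
A $\Perf(\Theta)$-linear semiorthogonal decomposition $\cC=\langle\cC_1,\ldots,\cC_n\rangle$ induces $\MF(\cC)=\langle\MF(\cC_1),\ldots,\MF(\cC_n)\rangle$.
\end{lem}
\begin{proof}
We may assume $n=2$. Let $i_1,i_2$ be the embeddings and $\pi_1,\pi_2$ the projections. The projections are linear, as they are adjoint to linear functors and all objects of $\Perf(\Theta)$ are dualizable. Linear functors and linear natural transformations act on $\Lambda$-modules, and the functors preserve free modules. So the adjunctions, the relations $\pi_ji_j\cong\mathrm{id}$ and $\pi_1i_2=0$, and the triangle $i_2\pi_2\to\mathrm{id}\to i_1\pi_1$ all pass to $\MF$.
\end{proof}

\subsection{Koszul duality}
Let $X$ be a quasi-compact separated $T$-scheme. Let $s$ be a section of a vector bundle $U$ on $X$, with derived zero locus $\mathbf{Z}(s)$. The section is a fiberwise linear function on $U^\vee$, so it defines a morphism $[U^\vee/\Gm]\to\Theta$.

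Let $\Perf_0([U^\vee/\Gm])$ be the category of perfect complexes supported on the zero section. It is the thick subcategory generated by the weight twists $M(n)$ of objects $M\in\Perf(X)$, placed on the zero section. The next result is a form of the theorem of Isik~\cite{Is} and Shipman~\cite{Sh}. We give the argument, following Isik's approach, to show that it works over any ring.

\begin{prop}\label{prop:kos}
There is a $T$-linear equivalence, compatible with base change,
\[
\MF(\Perf_0([U^\vee/\Gm]))\simeq\Perf(\mathbf{Z}(s)).
\]
\end{prop}
\begin{proof}
Put $\rR=\Sym(U)[\epsilon]$, where $U$ and $\epsilon$ have weight one, $\deg\epsilon=-1$, $\epsilon^2=0$ and $d\epsilon=s$. The $\Lambda$-modules in $\Perf_0$ are the graded dg $\rR$-modules with finitely many non-zero weight parts, each perfect over $\oO_X$. Filtering by weight shows that they are generated by the $M(n)$, on which $\rR$ acts through $\rR\to\oO_X$.

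Consider the Tate resolution of the $\rR$-module $\oO_X$,
\[
\mathsf{K}=\rR\otimes\textstyle\bigwedge^\bullet U\otimes\bigoplus_{n\ge0}\Z\,\tau^{(n)},\qquad d\theta_f=f,\quad d\tau^{(n)}=(\epsilon-\theta_s)\tau^{(n-1)}.
\]
Here $\theta_f$ is the exterior generator of degree $-1$ attached to $f\in U$, and $\tau$ is a divided power variable of degree $-2$. Both have weight one. This is a resolution, since adjoining the $\theta_f$ gives an algebra quasi-isomorphic to $\oO_X[\epsilon]$, and $\tau$ kills $\epsilon$.

The contractions $\iota_\xi$ for $\xi\in U^\vee$, and the operator $\beta\colon\tau^{(n)}\mapsto\tau^{(n-1)}$, generate a dg algebra of endomorphisms of $\mathsf{K}$,
\[
\rR^!=\textstyle\bigwedge^\bullet(U^\vee)[\beta],\qquad \deg\iota_\xi=1,\quad\deg\beta=2,\quad d\iota_\xi=-\xi(s)\beta .
\]
The map $\rR^!\to\mathcal{H}om_\rR(\mathsf{K},\oO_X)$ is an isomorphism in each weight. Hence $\mathcal{H}om_\rR(\mathsf{K},-)$ is fully faithful on the generators $M(n)$. It therefore identifies $\Mod_\Lambda(\Perf_0)$ with the compact graded $\rR^!$-modules.

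The free $\Lambda$-modules are generated by the $M(n)\otimes\oO_X[\epsilon]$. Up to shift and twist, these go to the cones of $\beta$ on $M\otimes\rR^!$. So $\MF(\Perf_0)$ is the category of compact graded $\rR^![\beta^{-1}]$-modules. Since $\beta$ is a central unit of weight $-1$, these are the compact modules over the weight zero part of $\rR^![\beta^{-1}]$. That part is the Koszul algebra of $s$.
\end{proof}

\section{Categorical wall-crossing for framed torsion sheaves}

\subsection{Moduli stacks}
By a \emph{torsion sheaf} we mean a finitely presented sheaf $P$ on a base change of $C$, which is flat over the base and has finite support over it. Its push-forward to the base is a vector bundle $V$, whose rank is the length of $P$. The dual bundle underlies a torsion sheaf $P^*$. Locally $P$ is the cokernel of a square matrix. The determinant defines a divisor $\mathrm{div}(P)$, whose ideal annihilates $P$. This divisor is additive in exact sequences, and $\mathrm{div}(P^*)=\mathrm{div}(P)$.

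Fix a stack $T\to C^{(d)}$, and let $D\subset C_T$ be the corresponding divisor. In this section $E^0$ and $E_1$ are any vector bundles on $D$ of ranks $a$ and $b$. Let $\mM(D)$ be the $T$-stack of torsion sheaves with divisor $D$. Let $\gG(D)$ be the stack of triples
\[
(P,\ u\colon E^0\to P,\ v\colon E_1\to P^*),\qquad P\in\mM(D).
\]
Let $G^+(D)$ be the open substack where $u$ is surjective, and $G^-(D)$ the one where $v$ is surjective.

For $0\le k\le d$, let $T_k\to T$ be the finite flat cover which parametrizes decompositions $D=D'+D''$ with $\deg D'=k$. Let $\eE x_k$ be the stack of triples together with an exact sequence of torsion sheaves
\[
0\to P'\to P\to P''\to0,
\]
such that $P'$ has length $k$ and $v$ factors through $(P'')^*$. We have morphisms
\[
\gG(D)\xleftarrow{\ p\ }\eE x_k\xrightarrow{\ q\ }\zZ_k:=\mM(D')\times_{T_k}\gG(D'')\xrightarrow{\ h\ }\gG(D'').
\]
Direct sum gives a section of $q$, hence a morphism $\zZ_k\to\gG(D)$. We write $\lambda$ for the $\Gm$ which scales $P'$.

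\begin{lem}\label{lem:loc}
Locally on $T$ in the smooth topology, these stacks are pulled back along a morphism $T\to\A^d_\Z$ from those for $C=\A^1_\Z$ with trivial bundles. In particular
\begin{align}\label{model}
\gG(D)=\left[\left(\End(V)\oplus V^{\oplus a}\oplus(V^\vee)^{\oplus b}\right)/\GL(V)\right]\times_{\A^d}T,
\end{align}
where the map to $\A^d$ is the characteristic polynomial.
\end{lem}
\begin{proof}
We may assume that $T$ is affine and that the bundles are trivial on $D$. The geometric fibers of $\oO_{2D}$ are generated by one element. So, \'etale locally, $\oO_{2D}$ has a generator $t$ as an $\oO_T$-algebra. Lift $t$ to $\varprojlim\oO_{nD}$. It generates each $\oO_{nD}$, as one checks on geometric fibers.

Let $f$ be the characteristic polynomial of $t$ on $\oO_D$. Then $\oO_T[t]/(f^n)\to\oO_{nD}$ is a surjection of vector bundles of equal rank, hence an isomorphism. This identifies the formal neighborhood of $D$ with that of $\{f=0\}\subset\A^1_T$. The sheaves above and their divisors depend only on this neighborhood.
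\end{proof}

We refer to \eqref{model}, with $T$ affine, as the \emph{local model}. In it, $\eE x_k$ is $\lambda$-attracting with center $\zZ_k$. The group is the stabilizer of $V'\subset V$, and the attracting directions are $\Hom(V'',V')\oplus(V')^{\oplus a}$.

Moreover $\eE x_k$ is the zero locus of a regular section of
\begin{align}\label{eqs}
\Hom(V',V'')\oplus(V'^\vee)^{\oplus b}
\end{align}
on the Grassmann bundle over $\gG(D)$ of rank $k$ subbundles $V'\subset V$. For $T=\A^d_\Z$ this is clear from dimensions, as all these stacks are smooth over $\Z$. They are also flat over $\A^d$, because the characteristic polynomial map and the multiplication of monic polynomials are flat. So regularity persists under any base change.

It follows that the \emph{categorified Hall product}
\[
\Phi_k=p_*q^*h^*\colon\Perf(\gG(D''))\to\Perf(\gG(D))
\]
is well defined and commutes with base change in $T$.

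\subsection{Window subcategories}
Take a geometric point of $T$ with field $K$, and write $D=x_1+\cdots+x_d$ over it. We call
\[
o=(K_{x_1}\oplus\cdots\oplus K_{x_d},0,0)
\]
an \emph{origin} of $\gG(D)$. The torus $\Gm^d$ acts on it by automorphisms. For $I\subset\{1,\ldots,d\}$, let $\lambda_I$ be the cocharacter scaling the summands indexed by $I$. If $|I|=k$, the pair $(o,I)$ defines a point of $\zZ_k$, which we also call an origin.

By scaling $u$, $v$ and extension classes, every point of $\zZ_k$ specializes to an origin over the same point of $T_k$. Supports of perfect complexes are closed, so
\begin{align}\label{detect}
\text{a perfect complex on $\zZ_k$ which vanishes at all origins is zero.}
\end{align}

For integers $\alpha,\beta$, we define
\[
\W_D[\alpha,\beta]\subset\Perf(\gG(D))
\]
to consist of the $F$ whose $\Gm^d$-weights at every origin lie in $[\alpha,\beta]^d$. For $d=0$ there is no condition. Tensoring with $\det V$ shifts the interval by one. Applying \eqref{detect} to the weight summands of $F|_{\zZ_k}$ gives
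\begin{align}\label{bound}
F\in\W_D[\alpha,\beta]\ \Longrightarrow\ F|_{\zZ_k}\text{ has $\lambda$-weights in }[k\alpha,k\beta].
\end{align}

\begin{prop}\label{prop:win}
Restriction gives equivalences
\[
\W_D[0,a-1]\xrightarrow{\sim}\Perf(G^+(D)),\qquad \W_D[0,b-1]\xrightarrow{\sim}\Perf(G^-(D)).
\]
\end{prop}
\begin{proof}
The involution $P\mapsto P^*$ and a twist by a power of $\det V$ reduce the second statement to the first. Both categories satisfy descent on $T$, so we work in the local model. We may assume $d>0$. We may also assume $a>0$, since otherwise both categories vanish.

\emph{Full faithfulness.} For $1\le k\le d$, let $\sS_k$ be the locus where the cokernel $P'$ of $u$ is flat of length $k$. It is closed in the open substack where the cokernel has length at most $k$. On $\sS_k$, the image $P''$ of $u$ is a subsheaf of $P$. Thus $\sS_k$ is $\lambda^{-1}$-attracting, and its center is the open substack $\mM(D')\times_{T_k}G^+(D'')$ of $\zZ_k$.

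As for $\eE x_k$, the immersion of $\sS_k$ is regular. Its normal bundle at the center is the cokernel of an inclusion of vector bundles
\[
\Hom(V'',V')\to\Hom(V'',V')\oplus(V')^{\oplus a}.
\]
So it has rank $ak$ and $\lambda$-weight one. For $F_1,F_2\in\W_D[0,a-1]$, the $\lambda$-weights of $F_1^\vee\otimes F_2$ are at least $-k(a-1)>-ak$ by \eqref{bound}. By Lemma~\ref{lem:att}~(ii), removing $\sS_d,\ldots,\sS_1$ in turn does not change $\RHom(F_1,F_2)$.

\emph{Generation.} Let $\rho\colon\mathcal{F}\to\gG(D)$ be the stack of complete flags of torsion subsheaves of $P$. Let $L_1,\ldots,L_d$ be the line bundles given by the successive quotients. Again $\mathcal{F}$ is the zero locus of a regular section, now of the relative tangent bundle of the flag bundle of $V$.

For $n\in[1-a,0]^d$, put $L^n=\bigotimes L_i^{n_i}$. By Lemma~\ref{lem:field}, the fiber of $\rho_*L^n$ at an origin has a finite filtration with quotients $\RG(Z,L^n\otimes\Omega_Z^i)[i]$. At a fixed point of $\lambda_{\{j\}}$, exactly one $L_i$ has weight one and the others have weight zero. So \eqref{forms} and Lemma~\ref{lem:BB}~(i) show that
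\[
F_n:=(\rho_*L^n)^\vee\in\W_D[0,a-1].
\]

Let $\mathcal{F}^+=\rho^{-1}(G^+(D))$. It is a vector bundle over the scheme of complete flags of quotients of $\oO^{\oplus a}$. The kernel of each quotient is a vector bundle of rank $a$ on the curve. So this scheme is a tower of $\mathbb{P}^{a-1}$-bundles over the affine scheme of orderings of $D$, and the $L_i$ are its tautological line bundles.

Suppose that $M\in\Dq(G^+(D))$ is right orthogonal to all $F_n$. Then $\RG(\mathcal{F}^+,L^n\otimes\rho^*M)=0$ for all $n\in[1-a,0]^d$. The projective bundle theorem gives $\rho^*M=0$, hence $\rho_*\oO\otimes M=0$. Since $\rho$ is surjective, every fiber of the perfect complex $\rho_*\oO$ is a non-zero algebra. A perfect complex with full support generates $\oO$ as a thick tensor ideal~\cite[Lemma~3.14]{Th}. So $M=0$.

Therefore the $F_n$ generate $\Perf(G^+(D))$ as a thick subcategory. The window is idempotent complete and embeds fully faithfully, so its image is everything.
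\end{proof}

The next statement replaces descent to a good moduli space.

\begin{cor}\label{cor:desc}
The functor $h^*\colon\Perf(\gG(D''))\to\Perf(\zZ_k)$ is fully faithful. Its image consists of the complexes on which $\Gm^I$ acts trivially at every origin $(o,I)$.
\end{cor}
\begin{proof}
Regard $T'=\gG(D'')$ as the base, so that $\zZ_k$ is the stack $\mM(D')$ over $T'$. Let $\cC$ be the stated subcategory. By the specialization argument for \eqref{detect}, $\Gm^k$ acts trivially on objects of $\cC$ at the semisimple sheaf over every geometric point of $T'$.

Let $\gG'\to\zZ_k$ be the framed stack for $E^0=\oO$ and $E_1=0$. It is the total space of $V'$. Pull-back to $\gG'$ is fully faithful on $\cC$, since objects of $\cC$ have $\lambda$-weight zero and $\Sym^n(V'^\vee)$ has weight $-n$. It lands in $\W_{D'}[0,0]$.

The locus $G^+\subset\gG'$ is $T'$ itself. So Proposition~\ref{prop:win} gives a fully faithful functor $\cC\to\Perf(T')$. Its composite with $h^*$ is the identity. Hence both functors are equivalences.
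\end{proof}

\subsection{Computations of categorified Hall products}
For $F\in\Perf(\gG(D))$, let $R_kF$ be the $\lambda$-weight zero part of $F|_{\zZ_k}$. Restricting the counit $p^*p_*\to\mathrm{id}$ to $\zZ_k$ gives a natural morphism
\[
\varepsilon\colon R_k\Phi_kB\to h^*B,\qquad B\in\Perf(\gG(D'')).
\]
If $F\in\W_D[0,c]$, then $p^*F^\vee\otimes q^*h^*B$ has weights $\le0$ on $\zZ_k$. Adjunction and Lemma~\ref{lem:att}~(i), applied locally on $T$, give an isomorphism
\begin{align}\label{adj}
\RHom(F,\Phi_kB)\xrightarrow{\sim}\RHom(R_kF,h^*B),\qquad f\mapsto\varepsilon\circ R_kf .
\end{align}

\begin{prop}\label{prop:hall}
Let $c\ge b$ and $B\in\W_{D''}[1,c]$. Then $\Phi_kB\in\W_D[0,c]$, and $\varepsilon$ is an isomorphism.
\end{prop}
\begin{proof}
Fix an origin $o$ and use the local model. Over $o$, the section of \eqref{eqs} is $(x,0)$, where $x$ is the vector field of a diagonal matrix. Its zero scheme $Z$ parametrizes the subsheaves $P'\subset P$ of length $k$. By base change and Lemma~\ref{lem:field}, $(\Phi_kB)|_o$ has a finite equivariant filtration with quotients
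\[
\RG(Z,F_{ij})[i+j],\qquad F_{ij}=B|_Z\otimes\textstyle\bigwedge^j\left((V')^{\oplus b}\right)\otimes\Omega_Z^i .
\]

Let $z\in Z$ be fixed by $\lambda_I$, and let $e$ be the length of the weight one part of $P''$. The weight one part of $P'$ then has length $|I|-e$. The sheaf $P''$ is semisimple, so $z$ maps to an origin of $\gG(D'')$. Therefore
\begin{align}\label{est}
B|_z\otimes\textstyle\bigwedge^j\left((V')^{\oplus b}\right)\text{ has $\lambda_I$-weights in }[\,e,\ ce+b(|I|-e)\,].
\end{align}
For $|I|=1$, this interval lies in $[0,c]$. So \eqref{forms} and Lemma~\ref{lem:BB}~(i) prove the first assertion.

By \eqref{detect}, it suffices to check $\varepsilon$ at an origin $(o,I)$ with $|I|=k$. The only fixed point with $e=0$ is $z_0$, given by $P'=\bigoplus_{i\in I}K_{x_i}$. The fiber of $\varepsilon$ is the weight zero part of the restriction to $z_0$.

The cotangent space $\Omega_Z|_{z_0}$ is a summand of $\Hom(V'',V')$, so it has weight one. Thus $F_{ij}|_{z_0}$ has weight $i+j$. At any other fixed point we have $e>0$, so $F_{ij}|_z$ has weights $>\eta_z^-$ by \eqref{forms} and \eqref{est}. Now apply Lemma~\ref{lem:BB}~(ii). The weight zero part of $\RG(Z,F_{ij})$ vanishes unless $i=j=0$, and in that case it restricts isomorphically to $B|_{z_0}$.
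\end{proof}

\subsection{Semiorthogonal decomposition}

\begin{prop}\label{prop:sod}
Let $c\ge b$. Each $\Phi_k$ is fully faithful on $\W_{D''}[1,c]$. Writing $\cC_k$ for the image, we have
\[
\W_D[0,c]=\langle\cC_d,\cC_{d-1},\ldots,\cC_0\rangle .
\]
\end{prop}
\begin{proof}
Full faithfulness follows from \eqref{adj}, Proposition~\ref{prop:hall} and Corollary~\ref{cor:desc}.

Let $\W^{<k}\subset\W_D[0,c]$ consist of the objects all of whose weights at origins have fewer than $k$ zero coordinates. Then $\W^{<0}=0$ and $\W^{<d+1}=\W_D[0,c]$. It suffices to show that
\[
\W^{<k+1}=\langle\cC_k,\W^{<k}\rangle,\qquad 0\le k\le d.
\]
For $F\in\W_D[0,c]$, the fiber of $R_kF$ at $(o,I)$ is the part of $F|_o$ whose weights vanish on $I$. By \eqref{detect}, $\W^{<k}$ is the kernel of $R_k$. So \eqref{adj} gives $\RHom(\W^{<k},\cC_k)=0$.

For $B\in\W_{D''}[1,c]$ we have $R_k\Phi_kB\cong h^*B$. Thus a weight of $\Phi_kB$ which vanishes on $k$ coordinates is positive on the others. Hence $\cC_k\subset\W^{<k+1}$.

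Finally let $F\in\W^{<k+1}$. The weights of $R_kF$ at $(o,I)$ vanish on $I$, and their other coordinates lie in $[1,c]$. By Corollary~\ref{cor:desc}, there is an isomorphism $R_kF\cong h^*B$ with $B\in\W_{D''}[1,c]$. Under \eqref{adj} it corresponds to a morphism $f\colon F\to\Phi_kB$. Since $\varepsilon$ is invertible, so is $R_kf$. Hence the fiber of $f$ lies in $\W^{<k}$.
\end{proof}

Assume now that $r=a-b\ge0$. Let $T_{d_\bullet}\to T$ parametrize the decompositions
\[
D=D_1+\cdots+D_r+D_{d_\bullet},\qquad \deg D_i=d_i .
\]

\begin{thm}\label{thm:wall}
There is a semiorthogonal decomposition, compatible with base change,
\[
\Perf(G^+(D))=\left\langle\Perf(G^-(D_{d_\bullet})) : d_\bullet\in\Z_{\ge0}^r,\ |d_\bullet|\le d\right\rangle
\]
in decreasing lexicographic order.
\end{thm}
\begin{proof}
We have $\W_{D''}[1,c]=\W_{D''}[0,c-1]\otimes\det V''$. Apply Proposition~\ref{prop:sod} for $c=a-1,\ldots,b$ in turn. This decomposes $\W_D[0,a-1]$ into the categories $\W_{D_{d_\bullet}}[0,b-1]$. Then apply Proposition~\ref{prop:win}.
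\end{proof}

\subsection{The case without a loop}
Let $E^0$ and $E_1$ now be vector bundles on $T$, of ranks $a\ge b$. Let $\gG_0(d)$ be the stack of triples $(V,\,u\colon E^0\to V,\,v\colon E_1\to V^\vee)$, where $V$ is a vector bundle of rank $d$. Its local model is \eqref{model} without $\End(V)$ and without the fiber product. We define $G_0^\pm(d)$, the windows $\W_d[\alpha,\beta]$ and the functors $\Phi_1$ and $R_1$ as before.

\begin{prop}\label{prop:noloop}
The category $\Perf(G_0^+(d))$ has a semiorthogonal decomposition into $\binom{r}{k}$ copies of $\Perf(G_0^-(d-k))$ for $0\le k\le d$.
\end{prop}
\begin{proof}
We first show that $\W_d[0,a-d]\simeq\Perf(G_0^+(d))$. Both sides vanish if $a<d$, so assume $a\ge d$. The normal bundle of $\sS_k$ is now the cokernel of $\Hom(V'',V')\to(V')^{\oplus a}$. Its rank is $k(a-d+k)>k(a-d)$. So full faithfulness follows as in Proposition~\ref{prop:win}.

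For generation, take $T$ affine. The diagonal of the Grassmann bundle $\Gr(E^0,d)$ has a Koszul resolution with terms $\bigwedge^j(\ker u\boxtimes V^\vee)$. As representations of $\GL(V)$, these terms have weights in $[d-a,0]^d$. So $\Perf(\Gr(E^0,d))$ is generated by complexes associated with representations having such weights. Twist by $(\det V)^{a-d}$ and pull back along the affine morphism $G_0^+(d)\to\Gr(E^0,d)$. This proves the claim. By symmetry, $\W_d[0,b-d]\simeq\Perf(G_0^-(d))$.

Next let $d\ge1$, $c\ge b-d+1$ and $B\in\W_{d-1}[0,c]$. The fiber of $\Phi_1B$ at an origin is filtered by the cohomology of $B\otimes\bigwedge^j((V')^{\oplus b})$ on the projective space of lines $V'\subset V$. Fix a coordinate cocharacter. At the line $z_0$ of weight one, this complex has weight $j\in[0,b]$, and $(\eta^-,\eta^+)=(0,d-1)$. At the other fixed points it has weights in $[0,c]$, and $(\eta^-,\eta^+)=(-1,0)$. By Lemma~\ref{lem:BB}, $\Phi_1B\in\W_d[0,c]$ and $\varepsilon$ is an isomorphism.

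Here $\zZ_1=B\Gm\times\gG_0(d-1)$. So $R_1$ is a functor $\W_d[0,c]\to\W_{d-1}[0,c]$, with kernel $\W_d[1,c]$. By \eqref{adj}, $\Phi_1$ is its fully faithful right adjoint. Therefore
\[
\W_d[0,c]=\langle\Phi_1\W_{d-1}[0,c],\ \W_d[1,c]\rangle .
\]
Write $\W^e_d=\W_d[0,e-d]$. For $e>b$, we have decomposed $\W^e_d$ into $\W^{e-1}_{d-1}$ and $\W^{e-1}_d$. Iterating from $e=a$ to $e=b+1$ gives the result.
\end{proof}

\section{Quot formula of relative dimension one}

\subsection{Derived Quot schemes and potentials}
We return to the setting of Theorem~\ref{thm:main}, and assume first that $T$ is affine. The scheme $\Quot(E^0,d)_T$ is flat over $T$ by Lemma~\ref{lem:loc}. It is projective over $T$, being closed in a Grassmann bundle of the push-forward of $E^0|_D$.

Let $H$ be the push-forward of $\mathcal{H}om(E^{-1},E^0)|_D$ to $T$. The space $\Hom(E_1,P^*)$ is dual to $\Hom(E^{-1},P)$. So each section $\psi$ of $H$ gives a function on $\gG(D)$,
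\[
w_\psi(P,u,v)=\langle v,u\circ\psi\rangle=\langle v\circ\psi^\vee,u\rangle .
\]
Together they define a morphism $\gG(D)\to H^\vee$. Restricting $\psi$ gives such a morphism for every subdivisor of $D$.

Let $\Gm$ act by scaling $v$. On the schemes $G^\pm(D)$ this agrees with scaling $u$, since $(P,u,tv)\cong(P,tu,v)$. We have the following descriptions.
\begin{itemize}
\item $G^+(D)$ is the total space of $\Hom(E^{-1},P)^\vee$ over $\Quot(E^0,d)_T$. The function $w_\phi$ is attached to the section $u\circ\phi$.
\item $G^-(D)$ is the total space of $\Hom(E_0,P^*)^\vee$ over $\Quot(E_1,d)_T$. The function $w_\phi$ is attached to the section $v\circ\phi^\vee$.
\end{itemize}
With respect to $w_\phi$, Proposition~\ref{prop:kos} gives
\begin{align}\label{kosquot}
\begin{split}
\MF(\Perf_0([G^+(D)/\Gm]))&\simeq\Perf(\bQ(\eE,d)_T),\\
\MF(\Perf_0([G^-(D_{d_\bullet})/\Gm]))&\simeq\Perf(\mathbf{Y}(d_\bullet)_T).
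\end{split}
\end{align}

\subsection{Semiorthogonal decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: linearity.} Let $T$ be affine. Apply Theorem~\ref{thm:wall} over $T\times B\Gm$, with $E_1$ twisted by a tautological line bundle. We obtain
\begin{align}\label{eqsod}
\Perf([G^+(D)/\Gm])=\left\langle\Perf([G^-(D_{d_\bullet})/\Gm])\right\rangle_{d_\bullet}.
\end{align}
On $\eE x_k$ the map $v$ factors through $(P'')^*$, so $p^*w_\psi=q^*h^*w_\psi$. Thus the Hall correspondences lie over $[H^\vee/\Gm]$. The windows are stable under tensoring with pull-backs from $[H^\vee/\Gm]$. Hence \eqref{eqsod} is linear over $\Perf([H^\vee/\Gm])$. Through $\phi$, it is also linear over $\Perf(\Theta)$.

\emph{Step 2: supports.} If $u$ is surjective, then $\psi\mapsto u\circ\psi$ maps $H$ onto $\Hom(E^{-1},P)$. So the common zero set of the $w_\psi$ in $G^+(D)$ is the zero section. The same holds in $G^-(D_{d_\bullet})$ by symmetry, since restriction of $\psi$ to a subdivisor is surjective.

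Perfect complexes on these stacks are compact. So an object $F$ lies in $\Perf_0$ if and only if, for each $\psi$, the morphism $w_\psi^n\colon F\to F(n)$ is zero for large $n$. Linear functors preserve this condition. Hence \eqref{eqsod} restricts to a decomposition of the categories $\Perf_0$. Lemma~\ref{lem:MF} and \eqref{kosquot} now give the decomposition of $\Perf(\bQ(\eE,d)_T)$.

\emph{Step 3: arbitrary $T$.} The embeddings are composed of restrictions and their inverses, twists, Hall products and the equivalences \eqref{kosquot}. Each is natural for pull-back along morphisms of affine schemes over $C^{(d)}$. Such pull-backs preserve the summands, so they also commute with the projections. Taking the limit over the affine schemes mapping to a stack $T$ proves the theorem for $\Perf$.

\emph{Step 4: $\Dq$ and $D^b$.} Let $T$ be affine, and let $\mathbf{Z}$ be one of the derived $T$-schemes in the theorem. The assignment $M\mapsto\RG(\mathbf{Z},-\otimes M)$ identifies $\Dq(\mathbf{Z})$ with the category of exact $T$-linear functors $\Perf(\mathbf{Z})\to\Dq(T)$. Precomposition with the projections and embeddings of $\Perf$ gives the embeddings and projections of a decomposition of $\Dq$, in the same order.

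Now let $T$ be noetherian. There is a finite morphism $\mathbf{Z}\to\mathbb{P}^N_T$, so Beilinson's resolution of the diagonal gives
\begin{align}\label{coh}
M\in D^b(\mathbf{Z})\iff\RG(\mathbf{Z},F\otimes M)\in D^b(T)\text{ for all }F\in\Perf(\mathbf{Z}).
\end{align}
Precomposition preserves this condition, so the decomposition restricts to $D^b$. The decompositions of $\Dq$ glue as in Step~3, and membership in $D^b$ is local in the smooth topology.
\end{proof}

For $\phi$ a morphism of vector bundles on a stack $T$, let $\bG(\eE,d)$ be the derived zero locus of $u\circ\phi$ in the Grassmann bundle of rank $d$ quotients of $E^0$. Define $\bG(\hH,d)$ similarly. The proof above, with Proposition~\ref{prop:noloop} in place of Theorem~\ref{thm:wall} and with $H=\mathcal{H}om(E^{-1},E^0)$, gives the following.

\begin{thm}\label{thm:zero}
The category $\Perf(\bG(\eE,d))$ has a $T$-linear semiorthogonal decomposition into $\binom{r}{k}$ copies of $\Perf(\bG(\hH,d-k))$ for $0\le k\le d$. The same holds for $\Dq$ and, when $T$ is locally noetherian, for $D^b$.
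\end{thm}

\begin{exam}\label{ex:log}
Take a proper flat family of nodal curves with a morphism $\phi$ of vector bundles. Let $S$ be the stack of its modifications in which nodes are replaced by chains of rational curves. Let $C\to S$ be the smooth locus of the universal modification. Let $T\subset C^{(d)}$ be the open substack of divisors which meet every inserted component. Then $\bQ(\eE,d)_T$ is the logarithmic Quot scheme, defined by expansions in the manner of Li--Wu~\cite{LW}. Theorem~\ref{thm:main} extends Toda's decomposition across the nodal fibers of this space.
\end{exam}

\section{Quot schemes over orbifold curves}

Let $C\to S$ be as in Theorem~\ref{thm:main}, with finitely many disjoint marked sections $\sigma$. Parabolic bundles are defined by \eqref{chain}, where each $L_i/L_{i-1}$ is required to be a vector bundle on $\sigma$. Theorem~\ref{thm:orb} is a special case of the following.

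\begin{thm}\label{thm:orbrel}
With $\mu$ as in Theorem~\ref{thm:orb}, $\Perf(\Quot(L,d,m'))$ has an $S$-linear semiorthogonal decomposition into $\mu(d-|d_\bullet|)$ copies of $\Perf(C^{(d_1)}\times_S\cdots\times_SC^{(d_r)})$ for $d_\bullet\in\Z_{\ge0}^r$. The same holds for $\Dq$ and, when $S$ is locally noetherian, for $D^b$.
\end{thm}

\subsection{Smoothness and cyclic symmetry}
At a marked point, let $e_i$ be the length of $L_i/L_i'$. Then $e_n=d$ and $e_i-e_{i-1}=m_i-m_i'$.

\begin{lem}\label{lem:dim}
The stack $\Quot(L,d,m')$ is smooth over $S$, of relative dimension
\[
rd+\sum_\sigma\sum_{i}m_i'(e_i-d).
\]
\end{lem}
\begin{proof}
View it as a Quot functor on the root stack, and put $P=L/L'$. The tangent space is $\Hom(L',P)$, and obstructions lie in $\mathrm{Ext}^1(L',P)$. The latter vanishes, because $L'$ is locally free, $P$ has finite support and the stabilizers are linearly reductive.

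Near $\sigma$, the chain $L'_\bullet$ is a sum of rank one chains, of which $m_i'$ jump at the index $i$. A morphism from such a chain to $P$ is an element of the stalk of $L_i/L_i'$. The length of this stalk exceeds that of the stalk of $L_n/L_n'$ by $e_i-d$. Summing over all points gives the formula.
\end{proof}

Extend the chains at $\sigma$ periodically by $L_{i+n}=L_i(\sigma)$. Replacing $L_1,\ldots,L_n$ by $L_2,\ldots,L_{n+1}$ does not change the Quot scheme. It rotates $m$ and $m'$, and replaces $d$ by $d+m_1-m_1'$.

Similarly put $y_{i+n}=ty_i$. Then $\ell_i=y_i+\cdots+y_{i+n-1}$ and $\ell_{i+n}=t\ell_i$. So the rotation multiplies $A_{m,m'}(t)$ by $t^{m_1-m_1'}$. Hence the statement of Theorem~\ref{thm:orbrel} is invariant under rotation.

\subsection{Semiorthogonal decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:orbrel}]
We use induction on $\sum_\sigma(n_\sigma-1)$, for all $S$ and all $d\in\Z$ at once. If the sum is zero, the statement is Theorem~\ref{thm:main} with $E^{-1}=0$.

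Otherwise fix $\sigma$ with $n\ge2$. The integers $m_i'+m_{i+1}'-m_{i+1}$, for $i\in\Z/n$, add up to $r$. After a rotation we may therefore assume that
\[
\delta:=m_1'+m_2'-m_2\ge0 .
\]
Write $Q=\Quot(L,d,m')$. Let $\overline{Q}$ be the Quot scheme for order $n-1$ obtained by omitting $L_1$ and $L_1'$. On $\overline{Q}$ we have a morphism of vector bundles
\[
\gamma\colon L_2'/L_0'\to L_2/L_1
\]
of ranks $m_1'+m_2'$ and $m_2$. We apply Theorem~\ref{thm:zero} to $\phi=\gamma^\vee$, whose cone $\eE$ has rank $\delta$.

A choice of $L_1'$ is a choice of a rank $m_1'$ subbundle of $L_2'/L_0'$ killed by $\gamma$. So $Q$ is the classical truncation of $\bG(\eE,m_1')$. By Lemma~\ref{lem:dim}, both $Q$ and $\overline{Q}$ are smooth over $S$, and
\[
\dim Q-\dim\overline{Q}=m_1'(e_1-e_2)=m_1'm_2'-m_1'm_2 .
\]
This is the expected value. Hence $Q=\bG(\eE,m_1')$.

Let $S_k\to S$ be the Grassmann bundle of rank $k$ quotients of $L_2/L_1$. It carries a bundle $L''$ with $L_1\subset L''\subset L_2$. Let $Q^{(k)}\to S_k$ be the Quot scheme obtained from $\overline{Q}$ by replacing $L_2$ with $L''$. If $n=2$, this lowers $d$ by $k$. The condition $L_2'\subset L''$ says that the composite of $\gamma$ with $L_2/L_1\to L_2/L''$ vanishes. So $Q^{(k)}$ is the truncation of $\bG(\hH,k)$. By Lemma~\ref{lem:dim} it is smooth over $S$, and
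\[
\dim Q^{(k)}-\dim\overline{Q}=k(m_2-k)-k(m_1'+m_2').
\]
This is again the expected value. Hence $Q^{(k)}=\bG(\hH,k)$.

Theorem~\ref{thm:zero} decomposes the category of $Q$ into $\binom{\delta}{m_1'-k}$ copies of that of $Q^{(k)}$. By induction, the latter decomposes into categories of spaces $S_k\times_SC^{(d_1)}\times_S\cdots\times_SC^{(d_r)}$. By Theorem~\ref{thm:zero} with $E^{-1}=0$, each factor $S_k$ contributes $\binom{m_2}{k}$ copies. It remains to prove that
\begin{align}\label{rec}
A_{m,m'}(t)=\sum_k\binom{\delta}{m_1'-k}\binom{m_2}{k}A^{(k)}(t).
\end{align}
For $n\ge3$, $A^{(k)}$ is the polynomial \eqref{euler} for the types
\[
(m_1+m_2-k,\ m_3+k,\ m_4,\ldots,m_n),\qquad(m_1'+m_2',\ m_3',\ldots,m_n').
\]
For $n=2$, it is $t^k$.

Put $y=y_1+y_2$. The forms $\ell_1,\ell_3,\ldots,\ell_n$ are the forms for order $n-1$ in the variables $y,y_3,\ldots,y_n$. For $n=2$ we have $\ell_3=ty$. In all cases $y\ell_2=y_2\ell_1+y_1\ell_3$, so
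\[
\prod_{i=1}^n\ell_i^{m_i}=\sum_k\binom{m_2}{k}\frac{y_1^ky_2^{m_2-k}}{y^{m_2}}\ \ell_1^{m_1+m_2-k}\ell_3^k\prod_{i=3}^n\ell_i^{m_i}.
\]
The coefficient of $y_3^{m_3'}\cdots y_n^{m_n'}$ is $\sum_k\binom{m_2}{k}A^{(k)}(t)\,y_1^ky_2^{m_2-k}y^{\delta}$. Taking the coefficient of $y_1^{m_1'}y_2^{m_2'}$ gives \eqref{rec}.
\end{proof}

\section{Singular curves and higher dimensions}

We work over an algebraically closed field $K$, and abbreviate local complete intersection to lci. We use two theorems of Gulliksen; see~\cite[\S8.1, \S9.1]{Av}.
\begin{itemize}
\item[(G1)] A noetherian local ring with residue field $K$ is a complete intersection if $\dim\mathrm{Tor}_n(K,K)$ is bounded by a polynomial in $n$.
\item[(G2)] Let $Y\subset\mathbb{P}^N$ be lci with normal bundle $\nN$, and let $M,M'$ be coherent sheaves on $Y$. Then $\bigoplus_n\mathcal{E}xt^n_Y(M,M')$ is finitely generated over $\Sym\nN$, where $\nN$ acts in degree two.
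\end{itemize}
The action in (G2) is defined locally. It glues because it does not depend on the local equations~\cite[\S1]{Ei}.

\begin{lem}\label{lem:lci}
Let $Y$ be projective, with a $K$-linear semiorthogonal decomposition $\Perf(Y)=\langle\Perf(Y_1),\ldots,\Perf(Y_l)\rangle$. If all $Y_i$ are projective and lci, then $Y$ is lci.
\end{lem}
\begin{proof}
Call a dg module \emph{finite} if its total cohomology is finite dimensional. Say that a dg algebra $A$ has \emph{polynomial growth} if $\dim H^n(M\otimes_AM')$ is bounded by a polynomial in $|n|$, for every finite right module $M$ and finite left module $M'$.

Let $Z$ be projective, and let $A$ be the endomorphism dg algebra of a generator of $\Perf(Z)$. We claim that $A$ has polynomial growth if and only if $Z$ is lci. By \eqref{coh}, finite right or left $A$-modules correspond to objects of $D^b(Z)$. Their tensor product corresponds to $\RG(Z,M\otimes M')$. Taking skyscraper sheaves and using (G1) proves one direction.

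Conversely let $Z$ be lci. By duality, it suffices to bound $\dim\mathrm{Ext}^n(M,M')$ for coherent sheaves. By (G2), for large $n$ of a fixed parity, $\mathcal{E}xt^n(M,M')$ is the push-forward of $F\otimes\oO(\lfloor n/2\rfloor)$ for a fixed coherent sheaf $F$ on $\mathrm{Proj}\,\Sym\nN$. On a projective scheme, the cohomology of such twists grows at most polynomially. The local-to-global spectral sequence proves the claim.

Now take a generator of $\Perf(Y)$ which is a sum of generators of the summands. Its endomorphism algebra $A$ is triangular, with diagonal algebras $A_i$ and finite bimodules $A_{ij}$. The normalized bar complex relative to $\prod A_i$ gives $M\otimes_AM'$ a finite filtration. Its quotients are sums of shifts of the complexes
\[
M_{i_0}\otimes_{A_{i_0}}A_{i_0i_1}\otimes_{A_{i_1}}\cdots\otimes_{A_{i_s}}M'_{i_s},
\]
with strictly monotone indices. Group together the factors in odd positions, and those in even positions. This writes the complex as a tensor product of two finite modules over $A_{i_0}\otimes A_{i_1}^{\mathrm{op}}\otimes A_{i_2}\otimes\cdots$. That algebra is the endomorphism algebra of a generator on the lci scheme $Y_{i_0}\times\cdots\times Y_{i_s}$, so it has polynomial growth. Hence so has $A$, and $Y$ is lci.
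\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Let $x\in X$ have a tangent space of dimension $e\ge2$. Write $\widehat{\oO}_{X,x}=K[[x_1,\ldots,x_e]]/J$. Near the quotient $\oO_X^{\oplus2}\to K_x^{\oplus2}$, the Quot scheme parametrizes $\oO_X$-module structures on $K^2$. Its completed local ring is therefore $R/I$, where $(R,\mathfrak{m})$ is the power series ring in the entries of $2\times2$ matrices $X_1,\ldots,X_e$. The ideal $I$ is generated by the entries of the commutators and of $f(X_1,\ldots,X_e)$ for $f\in J$. In particular $I\subset\mathfrak{m}^2$.

The entries of $[X_1,X_2]$ span the three maximal minors of a $2\times3$ matrix of independent linear forms. These minors are linearly independent modulo $\mathfrak{m}^3\supset\mathfrak{m}I$. So they are part of a minimal generating set of $I$. They generate an ideal of height two, so they do not form a regular sequence. Hence the Quot scheme is not lci, and Lemma~\ref{lem:lci} gives the first assertion.

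If $X$ is smooth, then so are $X\times X$ and $\Hilb^2X$. If $X$ is a reduced locally planar curve, then $X\times X$ is lci. So is $\Hilb^2X$, since it has dimension two and is locally cut out by two equations in the Hilbert scheme of two points of a smooth surface. This gives the second assertion.
\end{proof}

\end{document}
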